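# Localization at every energy in a ladder with strong quasiperiodic flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-leg ladder with unit hopping, no on-site potential, and a quasiperiodic Peierls phase of generalized Aubry–André form with amplitude $V$. Recent numerics suggest that a strong modulation localizes the whole spectrum. We prove, at the golden-mean frequency and for every shape parameter $0\le\lambda<1$, that the smallest Lyapunov exponent is bounded away from zero at every energy once $V$ is large. The sum of the two exponents converges, uniformly in energy, to its value for independent random fluxes. Every eigenstate of a ladder with $N$ rungs then has participation ratio $O(\ln N)$, and the mean squared displacement is $O(\ln^4t)$. For weak modulation the smallest exponent vanishes on the whole spectrum, so flux alone drives a localization transition.

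## I. Introduction

Uncorrelated disorder localizes all states of a one-dimensional chain, whereas the Aubry–André potential does so only above a critical strength [1]. On a lattice with closed loops, magnetic flux can replace the potential. Random flux in quantum wires has been studied in detail, including its special behavior at the band center [2].

Goswami, Chatterjee, Modak and Sahoo [3] considered quasiperiodic flux in a two-leg ladder. From finite-size numerics they inferred delocalized, mixed and fully localized phases, with qualitative support from a semiclassical approximation. Osborne, Samajdar and Houck [4] later studied linearly growing flux. They obtained exact mobility edges on lattices that reduce to a scalar Aubry–André chain, and noted that lattices with several Lyapunov exponents largely escape existing bounds.

The difficulty is that increasing the flux amplitude makes no matrix element large. The classical positivity theorems for quasiperiodic chains [5] and strips [6] need a strong potential, and the nonperturbative localization theorems [7,8] assume positivity. Without strong coupling, resemblance to a random system on short scales gives positivity at most energies [9], and more is known for strongly mixing dynamics [10]. Recent results for the skew shift use monotonicity of the potential [11], and those for the standard map use stable and unstable curves of the dynamics [12]. The flux ladder has none of these structures.

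Here we ask whether a strong modulation gives a finite localization length at *every* energy in the model of Ref. [3], and we prove that it does. We also identify the large-amplitude limit. We use complex phases [5,13] and the avalanche principle and bounded-mean-oscillation methods of Goldstein and Schlag [14]. The new step, Lemma 5, shows that a loss of exponential growth between short and long scales must persist as the imaginary part of the phase increases. At a large imaginary part, such a loss can be excluded.

Section II states the model and results, and Sec. III collects the tools. We analyze the Lyapunov exponents in Sec. IV and the eigenstates and dynamics in Sec. V. Section VI concludes, and three technical proofs are in the appendices.

## II. Theoretical setup

### A. Model

The Hamiltonian of Ref. [3] is
$$H=-\sum_n\left(c_{n,A}^\dagger c_{n+1,A}+e^{i\theta_n}c_{n,B}^\dagger c_{n+1,B}+c_{n,A}^\dagger c_{n,B}+\text{h.c.}\right),$$
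$$\theta_n=\theta+Vf(\phi+n\alpha),\qquad f(x)=\frac{\pi\cos x}{1-\lambda\cos x},\qquad \alpha=\pi(\sqrt5-1). \tag{1}$$
Its spectrum lies in $[-3,3]$. We fix $\lambda\in[0,1)$ and consider $|E|\le4$. Unless stated otherwise, the constants $c,C>0$ depend only on $\lambda$.

Sharing the phase equally between the legs turns the eigenvalue equation into
$$e^{-i\theta_n\sigma_z/2}\psi_{n+1}+e^{i\theta_{n-1}\sigma_z/2}\psi_{n-1}+(E+\sigma_x)\psi_n=0. \tag{2}$$
Put $\Psi_n=(\psi_n,e^{i\theta_{n-1}\sigma_z/2}\psi_{n-1})$ and rotate the Pauli matrices by $(\sigma_z,\sigma_x)\to(\sigma_y,\sigma_z)$. Then $\Psi_{n+1}=R(\theta_n)T\Psi_n$, where
$$R(\theta)=\begin{pmatrix}e^{\theta J/2}&0\\0&e^{\theta J/2}\end{pmatrix},\qquad T=\begin{pmatrix}-E-\sigma_z&-1\\1&0\end{pmatrix},\qquad J=i\sigma_y .$$
The product $M_K$ over a block of $K$ rungs lies in $Sp(4,\mathbb C)$, even for complex phases. Its singular values are $s_1\ge s_2\ge s_2^{-1}\ge s_1^{-1}$. Define
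$$u_K=\frac1K\ln\|\Lambda^2M_K\|=\frac{\ln(s_1s_2)}K,\qquad v_K=\frac1K\ln\|M_K\|.$$
The Lyapunov exponents are given by $\Gamma_1=\lim\mathbb Ev_K$ and $\Gamma_1+\Gamma_2=\lim\mathbb Eu_K$, with the average taken over $\phi$. The localization length is $1/\Gamma_2$. Positivity of $\Gamma_1$ alone says nothing about localization, since the clean ladder already has evanescent modes.

### B. Phase diagram

Let $\Gamma_{1}^{\rm r},\Gamma_2^{\rm r}$ be the exponents for independent, uniformly distributed $\theta_n$.

**Theorem 1.** *The number $\Gamma_*=\min_{|E|\le4}\Gamma_2^{\rm r}(E)$ is positive. As $V\to\infty$,*
$$\sup_{E,\theta}\left|\Gamma_1+\Gamma_2-\Gamma_1^{\rm r}-\Gamma_2^{\rm r}\right|=O\big((\ln\ln V)^{-2}\big),\qquad \liminf_{V\to\infty}\,\inf_{E,\theta}\Gamma_2\ge\Gamma_* .$$

**Theorem 2.** *There is $V_0(\lambda)$ such that the following hold for $V\ge V_0$ and all $\theta,\phi$, with $C=C(V,\lambda)$.*

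*(a) Every normalized eigenstate of the open ladder with $N\ge2$ rungs has participation ratio $\big(\sum_{\rm sites}|\psi|^4\big)^{-1}\le C\ln N$.*

*(b) On the infinite ladder, a particle started on rung $0$ satisfies $\sum_nn^2|\psi_n(t)|^2\le C\ln^4t$ for $t\ge2$.*

**Theorem 3.** *There is $V_1(\lambda)>0$ such that, for $0\le V\le V_1$ and all $\theta$, $\Gamma_2=0$ on the whole spectrum.*

## III. Analytical tools

### A. Comparing length scales

Consider any stationary sequence in $Sp(4,\mathbb C)$ with $0\le u_K,v_K\le S$, where $S\ge1$. Unless stated otherwise, $K$ runs over powers of two. By subadditivity, $\mathbb Eu_K$ and $\mathbb Ev_K$ are nonincreasing. Put $d_K=\mathbb Eu_K-\mathbb Eu_{2K}$.

Given $g$ and $\tau>0$, call a block *good* if $|u_K-g|\le\tau$ and $v_K\le g-10\tau$. Let $p_K$ be the probability that it is not good. The next two lemmas are forms of the avalanche principle and its iteration [14].

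**Lemma 1.** *Let $\tau K$ exceed an absolute constant and let $2\le m\le e^{\tau K}$. Suppose $m$ consecutive blocks of length $K$, and the $m-1$ unions of neighboring blocks, are good. Then*
$$\Big|m\,u_{mK}-2\sum_{\text{unions}}u_{2K}+\sum_{\text{inner blocks}}u_K\Big|\le e^{-\tau K}. \tag{3}$$
*Consequently,*
$$d_{2K}\le\tfrac12d_K+CS(p_K+p_{2K})+e^{-\tau K}. \tag{4}$$

*Proof.* Write the normalized exterior square of block $j$ as $\Pi_j+\mathcal E_j$. Here $\Pi_j$ has rank one and norm one, and $\|\mathcal E_j\|=s_2^{-2}\le e^{-18\tau K}$. The product of two normalized neighbors has norm at least $e^{-4\tau K}$. This norm equals $\|\Pi_{j+1}\Pi_j\|$ up to a relative error $3e^{-14\tau K}$.

We have $\|\Pi_m\cdots\Pi_1\|=\prod_j\|\Pi_{j+1}\Pi_j\|$. In the expansion of the full product, each $\mathcal E_j$ removes at most two of these factors, so it contributes a relative factor of at most $4e^{-10\tau K}$. The total relative error is $O(me^{-10\tau K})$, which gives (3). Averaging the case $m=4$ gives (4). ∎

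**Lemma 2.** *Let $b>0$ and let $K_0$ be large in terms of $b$. Suppose that $u_K,v_K$ have variances at most $S^2K^{-1/4}$ for $K\ge K_0$, that $\mathbb E(u_{K_0}-v_{K_0})>bS$, and that $d_{K_0}<bS/200$. Then for $K\ge K_0$,*
$$\mathbb Eu_K-\lim_{K'\to\infty}\mathbb Eu_{K'}\le 2K_0d_{K_0}/K+C_bSK^{-1/4}\le bS/40 .$$

*Proof.* Take $g=\mathbb Eu_{K_0}$ and $\tau=bS/20$. We show inductively that $d_K\le K_0d_{K_0}/K+C'_bSK^{-1/4}$. If this holds up to $K$, then $\mathbb Eu_K$ and $\mathbb Eu_{2K}$ are within $\tau/2$ of $g$. Chebyshev's inequality gives $p_K+p_{2K}\le Cb^{-2}K^{-1/4}$. Equation (4) closes the induction because $\frac12<2^{-1/4}$. Summing over $K$ finishes the proof. ∎

### B. Averages over independent phases

Let $\mathcal M\not\equiv0$ be a matrix function of $K$ phases. Assume that in each phase it is a combination either of $e^{\pm i\theta_j/2}$ or of $1,e^{\pm i\theta_j}$. Both $M_K$ and $\Lambda^2M_K$ have this form. Put $\theta_j=\vartheta_j+ih_j$ with independent uniform $\vartheta_j$, and let
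$$\mathcal N(h)=\max_\vartheta\|\mathcal M\|,\qquad F(h)=\mathbb E_\vartheta\ln\|\mathcal M\|.$$
We need the following standard estimates of Mahler-measure type.

**Lemma 3.** *(i) $\ln\mathcal N-CK\le F\le\ln\mathcal N$. The largest monomial of $\mathcal M$ has norm between $3^{-K}\mathcal N$ and $\mathcal N$.*

*(ii) $F$ is $1$-Lipschitz in each $h_j$, and $\|\partial\mathcal M/\partial\theta_j\|\le2\mathcal N$.*

*(iii) $\ln\|\mathcal M\|$ has variance at most $CK$, and $\mathbb P(|\ln\|\mathcal M\|-F|>aK)\le2e^{-ca^2K}$ for $0<a\le1$.*

*Proof.* The bounds on monomials and derivatives follow from Fourier inversion. A quadratic polynomial is smaller than $a$ times its maximum on a fraction at most $C\sqrt a$ of the unit circle. Hence, in one variable $\vartheta_j$, the difference between $\ln\|\mathcal M\|$ and its maximum has a uniform exponential tail. Integrating one variable at a time gives (i).

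The martingale differences obtained by revealing the $\vartheta_j$ in turn therefore have bounded conditional exponential moments. Bernstein's inequality gives (iii). Finally, $F$ is convex in $h_j$ and at most $|h_j|+\text{const}$, so its slopes lie in $[-1,1]$. ∎

## IV. Analysis of the Lyapunov exponents

### A. Nearly uniform magnetic flux

Theorem 3 follows from three results of Avila, Jitomirskaya and Sadel [13] on analytic cocycles with irrational frequency. Let $\Sigma(s)$ be $\Gamma_1+\Gamma_2$ after the shift $\phi\to\phi+is$. It is convex and even in $s$. Their Theorems 1.5, 1.4 and 1.2 give, respectively:

- $\Sigma(s)$ depends continuously on the cocycle.
- Its slopes lie in $\frac1{12}\mathbb Z$.
- If $\Sigma$ is affine near $0$ and the second and third exponents differ, there is a dominated splitting into two planes.

At $V=0$, $\Sigma$ is constant. Fix a small $s_0>0$. By continuity and compactness in $(E,\theta)$, we have $\Sigma(s_0)-\Sigma(0)<s_0/12$ for small $V$. Thus $\Sigma$ is constant near $0$.

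If $\Gamma_2>0$, the splitting exists. Since $s_3=1/s_2$, one plane expands uniformly and the other contracts uniformly. This persists at nearby energies and excludes polynomially bounded solutions, so $E$ is outside the spectrum. ∎

### B. Random magnetic flux

We need the random ladder with a quasiperiodic imaginary part added to its phases:
$$\theta_j=\vartheta_j+iyf'(x+j\alpha). \tag{5}$$
Here $x$ and the $\vartheta_j$ are independent and uniform. For this model write
$$G_K(y)=\mathbb Eu_K,\qquad G(y)=\lim_K G_K(y),\qquad B_K(y)=\mathbb Ev_K,\qquad \bar y=1+|y|.$$
We may take $S=C\bar y$. Note that $G(0)=\Gamma_1^{\rm r}+\Gamma_2^{\rm r}$, and that $G$ is $C$-Lipschitz by Lemma 3(ii).

The conditional mean $F/K$ is $C\bar y$-Lipschitz in $x$, and it changes by at most $C\bar y/K$ under $x\to x+\alpha$. An orbit of length $\sqrt K$ is $CK^{-1/2}$-dense. Therefore
$$\max_xF/K-\min_xF/K\le C\bar yK^{-1/2}. \tag{6}$$
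Together with Lemma 3(iii), this verifies the variance hypothesis of Lemma 2.

**Proposition 1.** *There are $\delta>0$ and $K_1$ such that, for $|E|\le4$, $y\in\mathbb R$ and $K\ge K_1$,*
$$G-B_K\ge20\delta\bar y,\qquad 0\le G_K-G\le C\bar yK^{-1/4}. \tag{7}$$

*Proof for large $|y|$.* Let $\langle\cdot\rangle$ denote the average over $x$, and put $\omega_j=f'(x+j\alpha)$. Since $\|R(\vartheta+ih)\|=e^{|h|/2}$,
$$B_K\le\tfrac12|y|\langle|f'|\rangle+C.$$

For a lower bound on $G$, consider the determinant of the upper left block of $M_K$. It is an entry of $\Lambda^2M_K$, and it equals $\pm\det(H-E)$ for the open ladder with $K$ rungs. In the permutation expansion of this determinant, each cycle of length greater than two encloses a rectangle of plaquettes. It carries the factor $e^{\pm i\sum\theta_j}$, summed over those plaquettes.

Partition the rungs into consecutive groups of at least two, and orient the rectangle of each group. The resulting monomial determines the rectangles, and they occupy all sites. Its coefficient is therefore $\pm1$ at every energy.

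Take $K$ divisible by six. Split each set of six rungs into three pairs or two triples, choosing the splitting and orientations that give the largest monomial. Lemma 3(i) yields
$$G\ge\tfrac12|y|\langle|f'|\rangle+\tfrac16|y|\langle\max(\Delta,0)\rangle-C,$$
$$\Delta(x)=|\omega_0+\omega_1|+|\omega_3+\omega_4|-|\omega_0|-|\omega_2|-|\omega_4| .$$

We check that $\Delta(0)>0$. Since $f'(x)=-\pi\sin x/(1-\lambda\cos x)^2$, at $x=0$ we have $\omega_0=0$ and $\Delta\ge|\omega_1|+|\omega_3|-|\omega_2|-2|\omega_4|$. Inserting $\sin j\alpha$ and $\cos j\alpha$ gives
$$\frac{\Delta(0)}\pi\ge\frac{0.675}{(1+0.738\lambda)^2}+\frac{0.793}{(1-0.608\lambda)^2}-\frac{0.997}{(1-0.088\lambda)^2}-\frac{0.349}{(1+0.984\lambda)^2}.$$
Each fraction is convex in $\lambda$. Bound the first two by their tangents at $0$ and the last two by their chords on $[0,1]$. The right side is at least
$$(0.675-0.997\lambda)+(0.793+0.964\lambda)-(0.997+0.202\lambda)-(0.349-0.260\lambda)\ge0.122 .$$

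Thus $G-B_K\ge c\bar y$ for all $K$ when $|y|$ is large. Since $\sum_Kd_K\le S$, the hypotheses of Lemma 2 hold at some uniformly bounded $K_0$. This proves (7) for large $|y|$.

*Proof for bounded $|y|$.* Appendix A shows that model (5) has a positive second exponent at each $(E,y)$. The strict inequalities in Lemma 2 then hold for some $b$ and $K_0$. They involve finite scales only, so they hold in a neighborhood of $(E,y)$. A finite cover gives (7). ∎

At $y=0$, the functions $G-B_K$ are continuous in $E$ and increase to $\Gamma_2^{\rm r}$. By compactness,
$$\min_E\,[G(0)-B_K(0)]\longrightarrow\Gamma_*\ge20\delta. \tag{8}$$

### C. Quasiperiodic magnetic flux

Return to model (1), with $V$ large and
$$\phi=(\xi+iy)/V,\qquad |y|\le2\ln^2V.$$
Probabilities now refer to $\xi$, uniform modulo $2\pi V$, at a fixed height $y$. The function $u_K(\xi+iy)$ is subharmonic. We take $S=C\bar y$, and define good blocks using $g=G(y)$ and $\tau=\delta\bar y$. Set
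$$\ell=\ln\ln V,\qquad r=\ell^{-2},\qquad \epsilon=e^{-\ell^5/2}.$$
Let $\kappa$, $K_-$ and $K_+$ be the smallest powers of two above $\ell^{10}$, $e^{\ell^5}$ and $V^9$, respectively.

#### 1. Short scales

On the scale $\kappa$, the quasiperiodic ladder imitates model (5).

**Lemma 4.** *For $K=\kappa,2\kappa$, both $|u_K-G(y)|$ and $|v_K-B_K(y)|$ are at most $r\bar y/4$, outside a set of probability $e^{-c\ell^6}$.*

The proof is in Appendix B. Apply (3), subadditivity of $v_K$, and a union bound. For $\kappa\le K\le2K_-$, a block is then good and satisfies $|u_K-G|\le r\bar y$, outside probability $e^{-c\ell^6/2}$. Iterating (4) from $\kappa$ gives $d_{K_-}\le\epsilon$.

It remains to control the loss of growth at longer scales,
$$w(y)=\mathbb Eu_{K_-}-\mathbb Eu_{2K_+}=\sum_{K_-\le K\le K_+}d_K .$$
Summing (4) gives
$$w(y)\le3\epsilon+C\bar y\sum_{K_-\le K\le K_+}p_K(y). \tag{9}$$
The sum has $O(\ln V)$ terms. For each of these $K$, writing $a_+=\max(a,0)$,
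$$\mathbb E(u_K-G-r\bar y)_+\le\epsilon,\qquad \mathbb E(v_K-G+11\delta\bar y)_+\le\epsilon, \tag{10}$$
$$\mathbb E(G-r\bar y-u_K)_+\le w(y)+\epsilon. \tag{11}$$
Equation (10) follows from Lemma 4 and subadditivity. For (11), write $u_K$ as the average of $u_{K_-}$ over sub-blocks, minus a nonnegative remainder. That remainder has mean at most $w(y)$.

#### 2. Comparing neighboring heights

**Lemma 5.** *If $0\le y\le y'\le y+r\bar y$ and $y'\le\ln^2V+1$, then*
$$w(y)+\epsilon\le e^{2\ell}\,[w(y')+\epsilon].$$

*Proof.* Fix $K\in[K_-,K_+]$. Write $u=u_K$, $g=G(y)$ and $\rho=r\bar y$. Choose $C_1$ so that $|G(y'')-g|+r(1+|y''|)\le C_1\rho$ whenever $|y''-y|\le16\rho$. Call $\xi$ *regular* if
$$u\le g+2C_1\rho\ \text{ on the disk }D(\xi+iy,8\rho),\qquad u(\xi+iy')\ge g-2C_1\rho .$$

The function $(u-g-C_1\rho)_+$ is subharmonic. Its supremum on this disk is at most four times its mean on the doubled disk, and that mean has expectation at most $\epsilon$ by (10). Markov's inequality and (11) give
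$$\mathbb P(\xi\text{ is not regular})\le C[w(y')+\epsilon]/\rho. \tag{12}$$

For regular $\xi$, consider $U(z)=[u(\xi+iy+\rho z)-g]/\rho$. It is subharmonic and at most $2C_1$ for $|z|<8$, and it is at least $-2C_1$ at a point with $|z|\le1$. By the Riesz representation, on $|z|<2$ it is a bounded harmonic function plus the logarithmic potential of a measure of bounded mass.

Its restriction to $[-1,1]$ therefore has bounded $L^1$ norm and bounded mean oscillation. The same holds for $\varphi=(-1-U)_+$. For $a$ larger than a constant, this implies
$$\big|\{z\in[-1,1]:\varphi(z)>a\}\big|\le Ce^{-ca}\int_{-1}^1\varphi . \tag{13}$$
To see this, make a Calderón–Zygmund decomposition at a fixed level above the mean of $\varphi$. The selected intervals have total length at most $C\int\varphi$, and $\varphi$ has bounded mean on each. The John–Nirenberg inequality on each interval gives (13).

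Take $a=\delta/r-1$, which corresponds to $u<g-\delta\bar y$. Average (13) over regular $\xi$, and use (11) at height $y$ to bound the integral. Add (12) for the other $\xi$. By (10), the other ways of failing to be good have probability at most $C\epsilon/\bar y$. We obtain
$$\bar y\,p_K(y)\le Cr^{-1}\big[e^{-c/r}w(y)+w(y')+\epsilon\big].$$
Substitution in (9) gives
$$w(y)\le C\ell^2e^{\ell}\big[e^{-c\ell^2}w(y)+w(y')+\epsilon\big].$$
For large $V$, the coefficient of $w(y)$ on the right is below $\frac12$. Absorbing this term proves the lemma. ∎

#### 3. Proof of Theorem 1

At a large height the hopping phases become exponentially large, and there is almost no loss.

**Lemma 6.** *There is $y_*\in[\ln^2V,\ln^2V+1]$ with $w(y_*)\le3\epsilon$.*

The proof is in Appendix C. Each use of Lemma 5 may multiply $\bar y$ by $1+r$, so at most $3\ell^3$ uses connect $0$ to $y_*$. Hence
$$w(0)\le4e^{6\ell^4}e^{-\ell^5/2}\ll r .$$
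At $y=0$ we therefore have
$$\mathbb Eu_{K_+}=G(0)+O(r),\qquad d_{K_+}\le r,\qquad \mathbb Ev_{K_+}\le B_\kappa(0)+r.$$

To continue beyond $K_+$, we check the variance hypothesis of Lemma 2. As a function of $\phi$, $u_K$ is subharmonic and bounded by $CV$ in a fixed strip. Its Fourier coefficients thus satisfy $|\hat u_K(j)|\le CV/|j|$ [7].

On the real axis $|u_K(\phi+\alpha)-u_K(\phi)|\le C/K$. Since $|e^{ij\alpha}-1|\ge c/|j|$, we also have $|\hat u_K(j)|\le C|j|/K$ for $j\neq0$. Splitting Parseval's sum at $|j|=\sqrt K$ bounds the variance by $CV^2K^{-1/2}$. This is at most $K^{-1/4}$ for $K\ge K_+$, and the same argument applies to $v_K$.

Lemma 2, with $K_0=K_+$, now gives
$$\mathbb Eu_K=G(0)+O(r),\qquad \mathbb Ev_K\le B_\kappa(0)+r\qquad(K\ge K_+), \tag{14}$$
uniformly in $E$ and $\theta$. Letting $K\to\infty$ yields $\Gamma_1+\Gamma_2=G(0)+O(r)$ and $\Gamma_2\ge G(0)-B_\kappa(0)-O(r)$. Since $\kappa\to\infty$ with $V$, Eq. (8) completes the proof. ∎

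## V. Eigenstates and dynamics

We now prove Theorem 2. Fix a large $V$, set $y=0$, and allow constants to depend on $V$.

### A. Resonant rungs

We use the large-deviation theorem of Ref. [14]. For a bounded periodic subharmonic function on a strip, the average over $m$ golden-mean shifts differs from the mean by more than a fixed $a>0$ only on a set of measure $e^{-c_am}$, for large $m$.

Apply it to $u_K$ and $v_K$, with $m$ a small multiple of $K$, so that the shifts hardly change these functions. By (14) and (7), for large $K$,
$$\mathbb P\big(|u_K-G(0)|>\delta/2\ \text{ or }\ v_K>G(0)-11\delta\big)\le e^{-cK}.$$

The squared Hilbert–Schmidt norms of $M_K$ and $\Lambda^2M_K$ are at least one. They extend analytically to a strip, where they are bounded by $e^{CK}$. Truncating their Fourier series at degree $C'K$ changes them by at most $\frac12$. The phases of blocks that are not good are therefore covered by $CK$ intervals of total length $Ce^{-cK}$.

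Call rung $j$ *resonant* if one of the blocks $[j-K,j)$, $[j,j+K)$, $[j-K,j+K)$ is not good. In a stretch of $e^{cK/2}$ rungs, the phases are separated by at least a constant times $e^{-cK/2}$. Such a stretch thus contains at most $CK$ resonant rungs.

At a nonresonant rung, let $M_-$ and $M_+$ be the left and right blocks. Let $P_-$ project onto the two leading left singular vectors of $M_-$, and $P_+$ onto the two leading right singular vectors of $M_+$. Since $s_2\ge e^{9\delta K}$ for both blocks,
$$\|(1-P_-)\Psi\|\le e^{-9\delta K}\|M_-^{-1}\Psi\|,\qquad\|P_+\Psi\|\le e^{-9\delta K}\|M_+\Psi\|.$$
By the proof of Lemma 1, $P_+$ restricted to the range of $P_-$ has determinant of modulus at least $\frac12e^{-4\delta K}$. Its smaller singular value obeys the same bound. Hence
$$\|\Psi\|\le Ce^{-5\delta K}\big(\|M_-^{-1}\Psi\|+\|M_+\Psi\|\big). \tag{15}$$

### B. Participation ratio

Take $K$ comparable to a large multiple of $\ln N$. By (15), a normalized eigenstate has weight $O(N^{-2})$ on each nonresonant rung farther than $K$ from the ends. For large $N$, at least half its weight therefore lies on $O(\ln N)$ sites. The Cauchy–Schwarz inequality gives $\sum|\psi|^4\ge c/\ln N$, which proves (a).

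### C. Mean squared displacement

Let $z$ lie on the boundary of the rectangle $|\mathrm{Re}\,z|\le4$, $|\mathrm{Im}\,z|\le1/t$. Put $\psi=(H-z)^{-1}\psi(0)$, so that $\|\psi\|\le t$. Take $K$ comparable to a small multiple of $\ln t$. Replacing $\mathrm{Re}\,z$ by $z$ changes $M_+$ and $M_-^{-1}$ by at most $e^{CK}/t\le1$. Thus (15) persists with a larger constant.

For a fixed integer $m$ and large $t$, the interval $[2K,CmK^2]$ contains a run of $2mK+1$ nonresonant rungs. Iterating (15) from its middle rung $j$ gives
$$\|\Psi_j\|\le(Ce^{-5\delta K})^m\,t\le t^{-6}$$
if $m$ is large enough. Let $\chi$ project onto rungs $n\ge j$. Then $\|(H-z)\chi\psi\|\le\|\Psi_j\|$, so $\|\chi\psi\|\le t^{-5}$. The left side of the ladder is treated in the same way.

Integrating $e^{-itz}(z-H)^{-1}\psi(0)$ around the rectangle shows that the part of $\psi(t)$ beyond distance $C\ln^2t$ has norm $O(t^{-5})$. Bounded nearest-neighbor hopping gives $\|n^2\psi(t)\|\le Ct^2$. This part therefore contributes $O(t^{-3})$ to the second moment, which proves (b). ∎

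## VI. Conclusion

For the ladder of Ref. [3], the localization length is infinite on the whole spectrum at weak modulation and uniformly bounded at strong modulation. As $V\to\infty$, its supremum is asymptotically no larger than that of the random-flux ladder, whatever the value of $\lambda$. At strong modulation the fractal exponent of every eigenstate and the dynamical exponent both vanish, for every phase.

The proof gives no useful numerical value for $V_0$ and does not establish the intermediate mixed phase. We have also not proved pure point spectrum at strong modulation, a participation ratio bounded independently of $N$, or ballistic motion at weak modulation.

## Appendix A: Positivity for the random ladder

Fix $(E,y)$ in model (5). At fixed $x$ the matrices are independent but not identically distributed. We therefore give a direct proof, adapting the contraction and irreducibility method of Ref. [15].

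### 1. Nonzero energy

Call a product $M_k(x,\vartheta)$ a *word* at $x$. Put $\mathbb F=\mathbb R$ if $y=0$, and $\mathbb F=\mathbb C$ otherwise.

*Words fill an open subset of $Sp(4,\mathbb F)$.* We use a rank argument familiar from control theory [16]. Let $\varrho$ be the largest real rank of $\vartheta\mapsto M_k(x,\vartheta)$, over all lengths and points. It is attained on an open set of $x$. By minimality of the rotation and analyticity in $\vartheta$, there is a length $k$ for which it is attained at every $x$, for generic $\vartheta$.

Cut a word $M_+M_-$ at the point $x$, with both lengths at least $k$. Generically, the ranges of $M_+^{-1}dM_+$ and $dM_-M_-^{-1}$ each have dimension $\varrho$, and so does their sum. The ranges thus coincide. They depend on disjoint sets of phases, so their common value $W_x$ depends on none.

Moving the cut by one rung gives
$$W_{x+\alpha}=\mathrm{Ad}_{R(\vartheta+iyf'(x))T}\,W_x\qquad\text{for all }\vartheta.$$
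Hence $M_+(\vartheta)^{-1}M_+(\vartheta')$ normalizes $W_x$, and differentiation shows that $W_x$ is a real Lie algebra. It contains $X=R'(0)$.

Let $n_+(\sigma)$ and $n_-(\sigma)$ be the matrices whose only nonzero block is $\sigma$, in the upper right and lower left corner respectively. Let $\mathcal S_{\mathbb F}$ be the $\mathbb F$-span of $\sigma_x,\sigma_z$. The algebra $W'=\mathrm{Ad}_TW_x$ contains both $X$ and $\mathrm{Ad}_TX=X-n_+(\sigma_x)$. Taking brackets with $X$ shows that it contains $n_+(\mathcal S_{\mathbb R})$. Transporting this inclusion backward and forward gives
$$W_x\supset n_-(\mathcal S_{\mathbb R})+n_+(e^{ihJ}\mathcal S_{\mathbb R}),\qquad h=yf'(x-\alpha).$$

Use the identity $[[n_+(\sigma'),n_-(\sigma)],n_+(\sigma')]=2n_+(\sigma'\sigma\sigma')$ with $\sigma'=e^{ihJ}\sigma$. It gives $W_x\supset n_+(e^{2ihJ}\mathcal S_{\mathbb R})$. For $h\ne0$, the spaces $e^{ihJ}\mathcal S_{\mathbb R}$ and $e^{2ihJ}\mathcal S_{\mathbb R}$ span $\mathcal S_{\mathbb C}$ over $\mathbb R$. The same identity with $n_\pm$ exchanged then supplies $n_-(\mathcal S_{\mathbb C})$.

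For all but finitely many $x$, the algebras $W_x$ and $W_{x+\alpha}$, and hence $W'$, thus contain $n_\pm(\mathcal S_{\mathbb F})$. Conjugating $-\mathrm{Ad}_Tn_+(\sigma)\in W'$ by $\exp n_+(\sigma_z)$ gives
$$n_-(\sigma)-E\,\mathrm{diag}(\sigma,-\sigma)-E^2n_+(\sigma)\in W'\qquad(\sigma\in\mathcal S_{\mathbb F}).$$
Since $E\ne0$, we get $\mathrm{diag}(\sigma,-\sigma)\in W'$. Its brackets with $n_\pm(\mathcal S_{\mathbb F})$ give $n_\pm(\mathbb F\cdot1)$. All symmetric off-diagonal blocks are now present, and they generate $\mathfrak{sp}(4,\mathbb F)$. The rank $\varrho$ is therefore full.

*Some words have large $s_2$.* By the implicit function theorem and compactness, there is $\eta>0$ with the following property. At each $x$, some word $M$ of length $k$ remains a word after left multiplication by $e^Z$, for every $Z\in\mathfrak{sp}(4,\mathbb F)$ with $\|Z\|\le\eta$.

Concatenate $m$ such words. By the symplectic singular value decomposition, there is a Lagrangian plane on which their product contracts no vector. After each factor, insert the symplectic map that equals $e^\eta$ on the current image of this plane and $e^{-\eta}$ on its orthogonal complement. The resulting word has $s_2\ge e^{m\eta}$.

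*The gains add up.* The representation $\Lambda^2\mathbb C^4$ is the orthogonal sum of a trivial line and an irreducible five-dimensional space, on which the norm is attained. By Burnside's theorem and analyticity, the words of length $k$ span all endomorphisms of that space. Compactness then gives, for $P,Q\in Sp(4,\mathbb C)$,
$$\max_\vartheta\|\Lambda^2(PM_kQ)\|\ge c\,\|\Lambda^2P\|\,\|\Lambda^2Q\|.$$
Combining this with Lemma 3(i) and $\|PM_kQ\|\le C\|P\|\|Q\|$ yields
$$\mathbb E_\vartheta\ln s_2(PM_kQ)\ge\ln s_2(P)+\ln s_2(Q)-C_0, \tag{A1}$$
where $C_0=C_0(E,y)>0$.

Choose $m\eta>3C_0$. A random word of length $mk$ has $\ln s_2>3C_0$ with probability at least some $p>0$, uniformly in $x$. Divide the ladder into units consisting of such a word between two buffers of length $k$. Call a unit successful if its middle word satisfies this inequality.

Condition on all phases except those in the buffers of successful units. Integrate those buffers one at a time using (A1). Since $\ln s_2\ge0$ for every remaining piece, each successful unit contributes at least $C_0$. The second exponent is therefore at least $pC_0/[(m+2)k]>0$.

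### 2. Zero energy

At $E=0$ the two sublattices decouple. The matrix $M_K$ splits orthogonally into two $2\times2$ blocks, and $s_2$ is at least the smaller of their norms. By Lemma 3(iii), it suffices to show that the mean logarithm of each norm grows linearly, uniformly in $x$.

Write the amplitude on one sublattice as $(-1)^nP_n\prod_{j<n}e^{i\varepsilon_j\theta_j/2}$, with $\varepsilon_j=\pm(-1)^j$ according to the sublattice. The product has modulus $e^{o(n)}$, and Eq. (2) becomes
$$P_{n+1}=P_n+\zeta_nP_{n-1},\qquad\zeta_n=-e^{i\varepsilon_n\theta_{n-1}}.$$
Take $P_{-1}=0$, $P_0=1$, and put $q_n=\zeta_nP_{n-1}/P_n$. Then $q_{n+1}=\zeta_{n+1}/(1+q_n)$, and the argument of $q_n$ is uniform given the earlier phases. By Jensen's formula, the mean increment of $\ln|P_n|$ is
$$m_n=\mathbb E\ln|1+q_n|=\mathbb E(\ln|q_n|)_+\ge0 .$$
It follows that $m_n+m_{n+1}\ge(\ln|\zeta_{n+1}|)_+$. For $y\ne0$, the growth rate is therefore at least $\frac14|y|\langle|f'|\rangle$.

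For $y=0$, suppose $m_{n-1},m_n\le\frac14\ln\frac32$. With probability at least $\frac12$, both $|q_{n-1}|$ and $|q_n|$ are at most $\frac32$, and then $\frac25\le|q_n|\le\frac32$. Averaging over the argument of $q_n$ gives $m_{n+1}\ge c$. Any three consecutive increments thus have a sum bounded below, and the growth rate is again positive. ∎

## Appendix B: Equidistribution on short scales

We prove Lemma 4. For $\nu\in\mathbb Z^K$, put $f_\nu(x)=\sum_j\nu_jf(x+j\alpha)$.

The number $e^{i\alpha}=(-1)^{\sqrt5-1}$ is transcendental by the Gelfond–Schneider theorem. We use the following weak form of its transcendence measure [17]. A nonzero integer polynomial $P$ of degree at most $K$ and height at most $Q$ satisfies
$$|P(e^{i\alpha})|\ge\exp[-C(K+\ln Q)^5].$$

Let $K\le2\kappa$, $\nu\ne0$ and $|\nu_j|\le Q=e^{C\kappa}$. The first Fourier coefficient of $f$ is nonzero, so $\max|f_\nu'|\ge e^{-C\kappa^5}$. Clearing denominators turns $f_\nu'$ into a trigonometric polynomial of degree at most $2K$, and changes its size by a factor between $e^{-C\kappa}$ and $e^{C\kappa}$. The Remez inequality gives
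$$\big|\{x:|f_\nu'(x)|\le V^{-1/8}\}\big|\le V^{-c/\kappa}.$$

With $\eta=V^{-1/4}$, insert
$$1=\frac{\eta^2}{f_\nu'^2+\eta^2}+\frac{f_\nu'^2}{f_\nu'^2+\eta^2}$$
into $\langle e^{imx+iVf_\nu}\rangle$, where $|m|\le Q$. The first term contributes at most $\eta+V^{-c/\kappa}$. One integration by parts bounds the second by $e^{C\kappa}V^{-1/2}$. Therefore
$$|\langle e^{imx+iVf_\nu}\rangle|\le V^{-c/\kappa}\qquad\text{for }(m,\nu)\ne0, \tag{B1}$$
where the case $\nu=0$ is trivial.

Let $\mathcal M$ be $M_K$ or $\Lambda^2M_K$ in model (5), and set $Z(x,\vartheta)=\|\mathcal M\|e^{-F}$. By Lemma 3, $Z$ is $e^{C\kappa}$-Lipschitz. Choose an $e^{C\kappa}$-Lipschitz cutoff $0\le\chi\le1$ on the torus that vanishes where $|\ln Z|\le rK/40$ and equals one where $|\ln Z|\ge rK/20$. By Lemma 3(iii), its mean is at most $2e^{-cr^2\kappa}\le 2e^{-c\ell^6}$.

A Fejér mean of degree $Q=e^{C\kappa}$ in each variable approximates $\chi$ within $e^{-\kappa}$. It has at most $e^{C\kappa^2}$ Fourier modes. By (B1), the average of $\chi$ along the curve $\vartheta_j=\theta+Vf(x+j\alpha)$ is therefore at most
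$$2e^{-c\ell^6}+e^{-\kappa}+e^{C\kappa^2}V^{-c/\kappa}\le e^{-c'\ell^6}.$$

Finally, with $x=\xi/V$, the actual phases are
$$\theta+Vf(x+j\alpha)+iyf'(x+j\alpha)+O(y^2/V).$$
By Lemma 3(ii), the error changes $Z$ by at most $e^{C\kappa}/V$. Thus $|\ln\|\mathcal M\|-F|\le rK/10$ outside probability $e^{-c'\ell^6}$. Equations (6) and (7) finish the proof, because $\kappa^{-1/4}\ll r$. ∎

## Appendix C: A height without cancellations

We prove Lemma 6. Fix a power of two $k\ge K_1$, independent of $V$, for which the errors in (6) and (7) are below $\delta\bar y/20$. Let $K\in\{k,2k\}$. Each nonzero entry of $\Lambda^2M_K$ has the form
$$P(\phi)=\sum_{\nu\in\{-1,0,1\}^K}c_\nu e^{iVf_\nu(\phi)}.$$
We claim that in a fixed strip, outside disks of radius $V^{-3}$ around $O(V)$ points,
$$|P|\ge V^{-C}\max_\nu|c_\nu e^{iVf_\nu}|. \tag{C1}$$
The proof is the Wronskian argument of classical value-distribution theory. Normalize $\max|c_\nu|=1$. For $0\le j<3^K$,
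$$P^{(j)}=(iV)^j\sum_\nu Y_{j\nu}\,c_\nu e^{iVf_\nu},\qquad Y_{j\nu}=(f_\nu')^j+O(1/V).$$
The functions $f_\nu'$ are distinct by Appendix B. Hence $\det Y$ converges uniformly on the strip to a Vandermonde determinant that is not identically zero. In a smaller strip it has boundedly many zeros, and its modulus is at least $V^{-C}$ outside the disks around them. There Cramer's rule gives
$$\max_\nu|c_\nu e^{iVf_\nu}|\le V^C\max_j|P^{(j)}|. \tag{C2}$$

Apply (C2) at a real point. Cauchy's estimate shows that $|P|\ge V^{-C}$ somewhere nearby, while $|P|\le e^{CV}$ throughout the strip. By Jensen's formula and the Riesz representation, in a smaller strip $\ln|P|$ is the potential of $O(V)$ zeros plus a harmonic function of size $O(V)$.

Outside the disks around these zeros, the required derivatives of $\ln P$ are thus at most $V^C$. Hence $|P^{(j)}|\le V^C|P|$, and (C2) gives (C1).

The disks for all entries exclude a set of heights $y=V\,\mathrm{Im}\,\phi$ of length $O(1/V)$. Choose $y_*\in[\ln^2V,\ln^2V+1]$ outside this set. By (C1) and Lemma 3, $\ln\|\Lambda^2M_K\|=F+O(\ln V)$ along the entire line. Lemma 3 also gives $\ln\|M_K\|\le F+C$, with the corresponding $F$. Since $\ln V\ll\bar y_*$, every block of length $k$ or $2k$ satisfies
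$$|u_K-G(y_*)|\le\tfrac14\delta\bar y_*,\qquad v_K\le G(y_*)-19\delta\bar y_* .$$

Because $K_+\le e^{\delta\bar y_*k}$, Eq. (3) and subadditivity show that every block of length between $K_-$ and $K_+$ is good. All the probabilities in (9) vanish, so $w(y_*)\le3\epsilon$. ∎
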